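\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\R}{\mathbb R}
\newcommand{\mC}{\mathcal C}
\newcommand{\mT}{\mathcal T}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\epsilon}
\newcommand{\II}{\mathrm{II}}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\vol}{Vol}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\Ric}{Ric}
\numberwithin{equation}{section}

\begin{document}

\title[Min-max harmonic maps: a short proof]{A short proof of the existence of min-max harmonic maps in higher dimensions}
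\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Karpukhin and Stern constructed nonconstant stationary harmonic maps, with controlled Morse index and singular set, from every closed manifold of dimension at least three to every closed non-aspherical manifold without stable minimal two-spheres. We give a short proof of their theorem, in which compactness and partial regularity both follow from one a priori estimate for smooth solutions of the Ginzburg--Landau approximation. The proof uses neither the structure theory of defect measures nor the partial regularity theory of stationary harmonic maps. It also bounds the Minkowski dimension of the singular set, and gives uniform $W^{1,p}$ estimates for $p<3$.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Existence of harmonic maps}
The \emph{harmonic maps} from a Riemannian manifold $(M,g)$ to another one $(N,h)$ are the critical points of
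$$
E(u)=\frac12\int_M|du|^2\,dv_g.
$$
For closed manifolds, Eells and Sampson \cite{ES} found one in each homotopy class when $N$ has nonpositive curvature. Without curvature assumptions, Sacks and Uhlenbeck \cite{SaU} obtained harmonic two-spheres by applying Morse theory to a perturbation of $E$. Their approach meets two obstacles when $n=\dim M\geq3$. As the perturbation is removed, energy may escape along a set of codimension two \cite{Lin,LW}, and the map that remains may be singular.

Hsu \cite{Hsu} showed that \emph{stable} stationary harmonic maps have the compactness and partial regularity properties of energy minimizers \cite{SU}, provided that $N$ carries no stable harmonic two-sphere. Karpukhin and Stern discovered that a bound on the Morse index can take the place of stability, and proved the following existence theorem. The definitions are recalled in Section~\ref{sec:GL}.

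\begin{theorem}[{Karpukhin, Stern \cite[Theorem 1.1]{KS}}]\label{thm:main}
Let $(M^n,g)$ and $(N,h)$ be closed Riemannian manifolds, $n\geq3$. Assume that $\pi_\ell(N)\neq0$ for some $\ell\geq3$, and that
\begin{equation}\label{H}
\text{every stable harmonic map $\mathbb S^2\to N$ is constant.}
\end{equation}
Then there is a nonconstant stationary harmonic map $u\colon M\to N$ with $\ind_E(u)\leq\ell+1$, which is smooth outside a closed set $\Sigma$ with $\dim\Sigma\leq n-3$. If in addition, for some $m\geq 3$,
\begin{equation}\label{Hm}
\text{every stable $0$-homogeneous harmonic map $\R^m\to N$ is constant,}
\end{equation}
then $\dim\Sigma\leq n-m-1$.
\end{theorem}

Condition \eqref{H} is what is meant in \cite{KS} by the absence of stable minimal two-spheres. The maps in \eqref{Hm} are of class $W^{1,2}_\loc$, and only the stationary ones have to be excluded. A set of negative dimension is empty. The purpose of this paper is to give a simpler proof of Theorem~\ref{thm:main}.

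\subsection{Estimates for the Ginzburg--Landau approximation}
As in \cite{CS,LW,KS}, we embed $N$ isometrically in $\R^L$ and replace $E$ by
$$
E_\eps(u)=\int_Me_\eps(u)\,dv_g,\qquad e_\eps(u)=\frac12|du|^2+\frac{W(u)}{\eps^2},\qquad u\colon M\to\R^L,
$$
where $W$ is half the squared distance to $N$, modified away from $N$. A min-max argument produces critical points of $E_\eps$ with index at most $\ell+1$ and energy between two positive constants. Theorem~\ref{thm:main} thus reduces to the next statement.

\begin{theorem}\label{thm:compact}
Let $M^n$ and $N$ be closed, $n\geq3$, and assume \eqref{H}. Let $m=2$, or let $m\geq3$ satisfy \eqref{Hm}. Let $u_j$ be critical points of $E_{\eps_j}$, where $\eps_j\to0$, with energy at most $\Lambda$ and Morse index at most $I$. Then
\begin{equation}\label{Lp}
\sup_j\int_Me_{\eps_j}(u_j)^{p/2}\,dv_g<\infty\qquad\text{for }0<p<\min\{m,n\}+1.
\end{equation}
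Along a subsequence, $u_j\to u$ in $W^{1,2}$ and $E_{\eps_j}(u_j)\to E(u)$, where $u\colon M\to N$ is a stationary harmonic map with $\ind_E(u)\leq I$, smooth outside a closed set of upper Minkowski dimension at most $n-m-1$.
\end{theorem}

Without \eqref{Lp}, and with Hausdorff in place of Minkowski dimension, this is proved in \cite[Section 2]{KS}.

\subsection{Ideas of the proofs}
The proof in \cite{KS} treats the two obstacles separately, and calls on a substantial theory for each. Strong convergence is deduced from the analysis of Lin and Wang \cite{LW}, which gives rectifiability of the defect measure, smooth convergence away from the concentration set, and a bubble at almost every point of that set. Regularity of the limit is deduced from Hsu's theorem, which rests on Bethuel's regularity theorem \cite{Bet}, a second defect measure analysis \cite{Lin}, and dimension reduction.

We use none of these results. Let $\Sigma$ be the set near which the energy densities of the $u_j$ are unbounded. The limit map is Lipschitz, hence smooth, near every point outside $\Sigma$, and the convergence is strong as soon as $\mathcal H^{n-2}(\Sigma)=0$. Both obstacles are therefore removed by a bound on $\dim\Sigma$, and we prove this bound \emph{before} studying the limit. Let $q_*$ be the largest number of translation symmetries of a singular, asymptotically conical sequence of rescaled critical points. Counting scales in the monotonicity formula gives $\dim\Sigma\leq q_*$ for every target. If $q_*\geq n-2$, one more rescaling gives a stable harmonic sphere. No rectifiability is needed here, because the $(n-2)$-plane is part of the data. Thus $q_*\leq n-3$. The extremal sequence then converges strongly as well, to a stable homogeneous map on $\R^{n-q_*}$, and this gives the refined bound.

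The second simplification concerns the index. We vary $u_j$ along fields tangent to the level sets of $W$. For these fields, the first and second variations of $E_\eps$ are given by exact formulas, \eqref{first} and \eqref{second}, in which neither $\eps$ nor $W$ appears. They pass to the limit under $W^{1,2}$ convergence, so we need no smooth convergence, no expansion of $D^2W$, and no cutoff around $\Sigma$.

\subsection{Discussion}
Several steps adapt known arguments, which we prove in the form needed. The min-max class and its lower bound are those of \cite{KS}. The test family is a variant of those in \cite{St,KS} that requires no mollification. The counting of scales is due to Cheeger and Naber \cite{CN}. It was combined with defect measures in \cite{NVV}, and related estimates for minimizers of penalized energies appear in \cite{FWW,CFW}. The translation invariance of the limit measure and the choice of a slice by a maximal function come from \cite{Lin,LW}. That finite index and symmetry force stability was observed in \cite{KS}, following \cite{Hsu}. Projected test fields are also used in \cite{KS}, with error estimates in place of \eqref{second}, and length-preserving variations serve the same purpose for spheres in \cite{FHW}.

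Beyond textbook real analysis and linear elliptic theory, the proof takes four results as known: Nash's embedding theorem, the existence of smooth triangulations, the min-max principle of Theorem~\ref{thm:LS}, and the removal of point singularities in dimension two.

\section{The Ginzburg--Landau approximation and its limits}\label{sec:GL}

We may assume that $M$ is connected, and that $N\subset\R^L$ isometrically, with second fundamental form $\II$. Our sign convention is $\Delta=d^*d$.

Let $X$ be $M$ or a Euclidean space, and let $\mT$ be the space of compactly supported maps in $[W^{1,2}\cap L^\infty](X,\R^L)$. Given $u\in W^{1,2}_\loc(X,N)$, call $v\in\mT$ \emph{tangent} if $v\in T_uN$ almost everywhere. The map $u$ is \emph{weakly harmonic} if
\begin{equation}\label{weak}
\int\la du,dv\ra+\la\II(du,du),v\ra=0\qquad\text{for all }v\in\mT.
\end{equation}
It suffices to check this for tangent $v$, since the integrand vanishes for normal $v$. A weakly harmonic map is \emph{stationary} if
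\begin{equation}\label{stat}
\int e\Div Y-\la du^*du,DY\ra=0
\end{equation}
for all smooth compactly supported vector fields $Y$, where $e=\frac12|du|^2$ and $du^*du=\sum_i du^i\otimes du^i$. Its \emph{Morse index} $\ind_E(u)$ is the supremum of the dimensions of spaces of tangent fields on which
$$
E''(u)(v,v)=\int|dv|^2-\la\II(du,du),\II(v,v)\ra
$$
is negative definite. It is \emph{stable} if $\ind_E(u)=0$.

Let $d_N$ be the distance to $N$, and $U=\{d_N<\delta_0\}$ a thin tube with smooth nearest point projection $\Pi\colon U\to N$. Fix a smooth $W\colon\R^L\to[0,\infty)$ which equals $\frac12d_N^2$ on $U$, is positive off $N$, and equals $\frac12|a|^2$ for large $|a|$. Note that $d_N^2\leq CW$. The critical points of $E_\eps$ on $W^{1,2}(M,\R^L)$ solve
\begin{equation}\label{GL}
\Delta u+\eps^{-2}DW(u)=0,
\end{equation}
and are smooth because $DW$ has linear growth.

\subsection{The min-max critical points}
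We use the following standard principle; see also \cite[Chapter 10]{Gh}.

\begin{theorem}[Lazer, Solimini \cite{LS}]\label{thm:LS}
Let $J$ be a $C^2$ functional on a Hilbert space $H$ which satisfies the Palais--Smale condition and has Fredholm Hessian at its critical points. Let $\Gamma$ be the set of continuous extensions to $\mathbb B^{\ell+1}$ of a continuous map $\gamma_0\colon\mathbb S^\ell\to H$. If
$$
\mathcal E:=\inf_{\gamma\in\Gamma}\max J\circ\gamma>\max J\circ\gamma_0,
$$
then $J$ has a critical point at level $\mathcal E$ with Morse index at most $\ell+1$.
\end{theorem}

\begin{proposition}\label{prop:minmax}
Suppose that $\pi_\ell(N)\neq0$ for some $\ell\geq3$. There are $c,\Lambda>0$ such that, for each $\eps\in(0,1]$, $E_\eps$ has a critical point with energy in $[c,\Lambda]$ and Morse index at most $\ell+1$.
\end{proposition}

\begin{proof}
Since $D^2W$ is bounded and Lipschitz, $E_\eps$ is $C^2$ on $W^{1,2}(M,\R^L)$. Its sublevel sets are bounded, and its gradient is $u+\iota^*(\eps^{-2}DW(u)-u)$, where $\iota\colon W^{1,2}\to L^2$ is the compact inclusion. This gives the Palais--Smale and Fredholm conditions. Take a smooth $f\colon\mathbb S^\ell\to N$ which is not null-homotopic, and let $\gamma_0(y)$ be the constant map $f(y)$, which has zero energy. It remains to show that $c\leq\mathcal E\leq\Lambda$.

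By the Poincar\'e inequality, the mean value $\bar u$ of any map $u$ satisfies
$$
d_N(\bar u)^2\leq C\int_M d_N(u)^2+|u-\bar u|^2\leq CE_\eps(u).
$$
If a family $(u_y)\in\Gamma$ had $C\max_yE_\eps(u_y)<\delta_0^2$, then $y\mapsto\Pi(\bar u_y)$ would extend $f$ to the ball. This proves the lower bound.

For the upper bound, triangulate $M$. Send the vertices to points of $B_{1/2}\subset\R^3\subset\R^{\ell+1}$, no four of them coplanar, and extend affinely over the simplices. The resulting Lipschitz map $F$ has rank three on each $n$-simplex. As $|x|^{-2}$ is locally integrable on $\R^3$, Fubini's theorem gives
\begin{equation}\label{F}
\sup_{b\in\R^{\ell+1}}\int_M|F+b|^{-2}<\infty.
\end{equation}
Choose a smooth $\tilde f\colon\R^{\ell+1}\to\R^L$ with $\tilde f(b)=f(b/|b|)$ for $|b|\geq1$, and set
$$
u_y=\tilde f(F_y/\eps),\qquad F_y=(1-|y|)F+y,\qquad y\in\mathbb B^{\ell+1}.
$$
This family belongs to $\Gamma$. From $|D\tilde f(b)|^2+W(\tilde f(b))\leq C|b|^{-2}$ we get $e_\eps(u_y)\leq C|F_y|^{-2}$. The integral of the right side is bounded uniformly in $y$: use \eqref{F} when $|y|\leq\frac12$, and $|F_y|\geq\frac14$ when $|y|\geq\frac12$.
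\end{proof}

\subsection{The regularity scale}
From now on we fix $\Lambda$ and $I$. Let $\mC$ be the class of critical points of the functionals $E_\eps$, $0<\eps\leq1$, with energy at most $\Lambda$ and index at most $I$. Each $u\in\mC$ comes with its parameter $\eps$, and we write $e=e_\eps(u)$ and $w=\eps^{-2}W(u)$. Constants $c,C>0$ are uniform over $\mC$. Let $d_x=\dist(x,\cdot)$, and fix $r_0\in(0,1)$ below the injectivity radius of $M$. The \emph{regularity scale} of $u$ is
$$
\rho_u(x)=\min\Big\{1,\ \min_{y\in M}\big(d_x(y)+e(y)^{-1/2}\big)\Big\}.
$$
It is a positive $1$-Lipschitz function, and $e\leq\rho_u^{-2}$.

The next lemma collects the classical estimates for \eqref{GL}. They are proved in the appendix.

\begin{lemma}\label{lem:basic}
Let $u\in\mC$, $x\in M$ and $0<r\leq r_0$.
\begin{enumerate}
\item[(i)] $|u|\leq C$ and $\eps\leq C\rho_u$.
\item[(ii)] The identity \eqref{stat} holds with $e=e_\eps(u)$. Moreover,
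$$
\int_{B_r(x)}e\leq Cr^{n-2},\qquad\int_{B_{r_0}(x)}d_x^{2-n}\big(|du(\nabla d_x)|^2+w\big)\leq C.
$$
\item[(iii)] $\Delta e+|\Hess u|^2\leq C(e+e^2)$.
\item[(iv)] If $\rho_u(x)<r$, then $\int_{B_{3r}(x)}e\geq cr^{n-2}$.
\end{enumerate}
\end{lemma}

We consider two kinds of sequences. A \emph{global sequence} is a sequence $u_j\in\mC$ with $\eps_j\to0$. In this case we put $X=M$, $g_j=g$ and $\rho_j=\rho_{u_j}$.

A \emph{blow-up sequence} is given by maps $\hat u_j\in\mC$ with parameters $\hat\eps_j$, scales $r_j\to0$, and charts $\Phi_j\colon B_{R_j}\subset\R^n\to M$ with $R_j\to\infty$, such that $\rho_{\hat u_j}(\Phi_j(0))\leq r_j$ and $g_j=r_j^{-2}\Phi_j^*g$ tends to the Euclidean metric in $C^\infty_\loc$. In this case we put
$$
X=\R^n,\qquad u_j=\hat u_j\circ\Phi_j,\qquad\eps_j=\hat\eps_j/r_j,\qquad\rho_j=r_j^{-1}\rho_{\hat u_j}\circ\Phi_j.
$$
Then $\eps_j\leq C\rho_j(0)\leq C$ by (i). The equations \eqref{GL} and \eqref{stat}, the inequality (iii), and the index bound for compactly supported variations all hold for $u_j$ with respect to $g_j$ and $\eps_j$.

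In both cases, let $e_j$ and $w_j$ be the densities of $u_j$ with respect to $g_j$ and $\eps_j$. We always pass to a subsequence such that $u_j\to u$ weakly in $W^{1,2}_\loc$ and almost everywhere, $e_j\,dv_{g_j}\to\mu$ as Radon measures, and $\rho_j\to\rho$ locally uniformly. The \emph{concentration set} is the closed set
$$
\Sigma=\{\rho=0\}\subset X.
$$
The $e_j$ are uniformly bounded on compact subsets of $X\setminus\Sigma$. By (ii) and (iv), for all $r>0$ (with $r\leq r_0$ if $X=M$),
\begin{equation}\label{density}
\mu(B_r(x))\leq Cr^{n-2},\qquad\text{and}\qquad\mu(B_{4r}(x))\geq cr^{n-2}\ \text{ if }\rho(x)<r.
\end{equation}
In particular, $\mu\neq0$ for every blow-up sequence, and $\mu$ determines $\Sigma$:
\begin{equation}\label{Sigma}
\Sigma=\Big\{x\ \Big|\ \liminf_{r\to0}r^{2-n}\mu(B_r(x))>0\Big\}.
\end{equation}

\subsection{Convergence when the concentration set is small}

\begin{proposition}\label{prop:limit}
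Consider a global sequence, or a blow-up sequence with $w_j\to0$ in $L^1_\loc$. Suppose that $\mathcal H^{n-2}(\Sigma)=0$. Then $u_j\to u$ strongly in $W^{1,2}_\loc(X)$ and $\mu=\frac12|du|^2dv$. The limit $u\colon X\to N$ is a stationary harmonic map, smooth outside $\Sigma$, with $\ind_E(u)\leq I$. For a blow-up sequence, $u$ is nonconstant.
\end{proposition}

\begin{proof}
\emph{Convergence.} In both cases $W(u_j)=\eps_j^2w_j\to0$ in $L^1_\loc$, so $u$ takes values in $N$. Integrating Lemma~\ref{lem:basic}(iii) against a cutoff shows that $u_j$ is bounded in $W^{2,2}_\loc(X\setminus\Sigma)$, and hence converges in $W^{1,2}_\loc(X\setminus\Sigma)$. Also, $w_j\to0$ in $L^1_\loc(X\setminus\Sigma)$. This needs proof only for a global sequence. There, on a compact subset of $X\setminus\Sigma$, we have $W(u_j)\leq C\eps_j^2$, so that $u_j$ eventually lies in $U$. Since $2W=|DW|^2$ on $U$, equation \eqref{GL} gives $w_j=\frac12\eps_j^2|\Delta u_j|^2$, whose integral tends to zero.

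Thus $\mu=\frac12|du|^2dv$ outside $\Sigma$, while $\mu(\Sigma)=0$ by \eqref{density}. Hence
$$
\lim_{j\to\infty}\int\psi\Big(\frac12|du_j|^2+w_j\Big)\leq\int\frac12\psi|du|^2\qquad\text{for }0\leq\psi\in C_c(X).
$$
Together with weak convergence, this gives $du_j\to du$ in $L^2_\loc(X)$ and $w_j\to0$ in $L^1_\loc(X)$. So $\mu=\frac12|du|^2dv$, the identity \eqref{stat} passes to the limit, and $u$ is nonconstant whenever $\mu\neq0$.

\emph{Variations.} Take $\chi\in C_c^\infty(U)$ equal to $1$ near $N$. For $a\in\R^L$, let $P(a)$ be $\chi(a)$ times the orthogonal projection onto $T_{\Pi(a)}N$, with $P=0$ outside $U$. As $DW(a)=a-\Pi(a)$ on $U$, we have
$$
\la DW(a),P(a)v\ra=0\qquad\text{for all }a,v\in\R^L.
$$
Differentiating with respect to $a$ in the direction $P(a)v$, we obtain
$$
D^2W(a)\big(P(a)v,P(a)v\big)=-\la DW(a),\Psi(a,v)\ra,\qquad\Psi(a,v):=(D_{P(a)v}P)(a)\,v.
$$
Now let $v\in\mT$ and $v_j=P(u_j)v$. The last two identities, equation \eqref{GL} and an integration by parts give
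\begin{align}
0&=\int\la du_j,dv_j\ra\,dv_{g_j},\label{first}\\
E''_{\eps_j}(u_j)(v_j,v_j)&=\int|dv_j|^2+\la du_j,d[\Psi(u_j,v)]\ra\,dv_{g_j}.\label{second}
\end{align}
The $u_j$ are uniformly bounded and converge in $W^{1,2}_\loc$. By the chain rule and dominated convergence, $v_j\to P(u)v$ and $\Psi(u_j,v)\to\Psi(u,v)$ in $W^{1,2}$.

Suppose that $v$ is tangent. Then $P(u)v=v$, so \eqref{first} shows that $u$ is weakly harmonic. Outside $\Sigma$ the gradient of $u$ is locally bounded, so $u$ is smooth there by linear elliptic regularity applied to \eqref{weak}.

Furthermore, $\Psi(u,v)=\II(v,v)$. Indeed, the normal part of $(D_vP)v$ is $\II(v,v)$ by definition, and its tangential part vanishes because $P^2=P$ on $N$. By \eqref{weak}, tested with $\II(v,v)\in\mT$, the right side of \eqref{second} therefore tends to $E''(u)(v,v)$. If $E''(u)$ is negative definite on a finite-dimensional space $V$ of tangent fields, then so is the form $v\mapsto E''_{\eps_j}(u_j)(v_j,v_j)$ for large $j$. In particular $v\mapsto v_j$ is injective on $V$, and $\dim V\leq I$.
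\end{proof}

\section{The size of the concentration set}

\begin{definition}
A blow-up sequence is \emph{$q$-conical} if $0\in\Sigma$ and, for some $q$-dimensional linear subspace $Z\subset\R^n$,
$$
w_j+|x\cdot\nabla u_j|^2+|\nabla_Zu_j|^2\to0\qquad\text{in }L^1_\loc(\R^n).
$$
Here $\nabla_Z$ denotes the derivatives in the directions of $Z$. Let $q_*$ be the largest $q$ for which a $q$-conical sequence exists, and let $q_*=-1$ if there is none.
\end{definition}

We first show that $\dim\Sigma\leq q_*$, and then use the hypotheses on $N$ to bound $q_*$.

\subsection{An a priori estimate for the regularity scale}
For $u\in\mC$, we measure the failure of $u$ to be conical about $x$ at scale $r$ by the scale-invariant quantity
$$
\mathcal D_u(x,r)=\int_{B_{r_0}(x)}\frac{r}{(r+d_x)^{n-1}}\big(|du(\nabla d_x)|^2+w\big)\,dv_g.
$$
Since $n\geq3$, the kernel is at most $d_x^{2-n}\min\{r/d_x,d_x/r\}$. Along a geometric sequence of radii with ratio at most $\frac12$, these minima have sum at most $4$. So Lemma~\ref{lem:basic}(ii) gives
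\begin{equation}\label{sum}
\sum_{i\geq0}\mathcal D_u(x,\delta^iR)\leq C\qquad\text{for all }R>0\text{ and }0<\delta\leq\tfrac12.
\end{equation}
Fix $C_0$ such that, for every such $\delta$, the closed ball $\bar B_2\subset\R^q$, $0\leq q\leq n$, is covered by at most $C_0\delta^{-q}$ balls of radius $\delta/2$, and each ball of radius $r\leq1$ in $M$ is covered by at most $C_0\delta^{-n}$ balls of radius $\delta r$.

\begin{lemma}\label{lem:cover}
For each $\delta\in(0,\frac12]$ there is $\eta\in(0,1)$ such that, for all $u\in\mC$, $x\in M$ and $0<r\leq\eta$, the set
$$
\{y\in B_r(x)\mid\rho_u(y)<\eta r,\ \mathcal D_u(y,r)<\eta\}
$$
is covered by at most $C_0\delta^{-q_*}$ balls of radius $\delta r$.
\end{lemma}

\begin{proof}
Otherwise there are counterexamples with $r_j\leq\eta_j\to0$. The corresponding sets are nonempty. Take normal coordinates centered at a point of each, and rescale by $r_j$. This gives a blow-up sequence, and rescaled sets $A_j$ with $0\in A_j\subset\bar B_2$. Along a subsequence, their closures converge in the Hausdorff distance to a compact set $A$.

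Let $a\in A$, and take $a_j\in A_j$ with $a_j\to a$. Then $\rho(a)=0$. The bound on $\mathcal D$ says that $w_j+|du_j(\nabla d_{a_j})|^2\to0$ in $L^1_\loc$, where distances refer to $g_j$. The fields $d_{a_j}\nabla d_{a_j}$ converge locally uniformly to $x-a$, and $du_j$ is bounded in $L^2_\loc$. Therefore
$$
w_j+|(x-a)\cdot\nabla u_j|^2\to0\quad\text{in }L^1_\loc,\qquad\text{for every }a\in A.
$$
Since $0\in A$, subtraction gives $a\cdot\nabla u_j\to0$ in $L^2_\loc$. So the sequence is conical with $Z=\operatorname{span}A$, and $\dim Z\leq q_*$. Hence $A$ is covered by at most $C_0\delta^{-q_*}$ balls of radius $\delta/2$. For large $j$, the $g_j$-balls of radius $\delta$ with the same centers cover $A_j$, a contradiction.
\end{proof}

\begin{proposition}\label{prop:volume}
For $0<p<n-q_*$ there is a constant $C_p$ such that
\begin{equation}\label{volume}
\vol\big(B_R(x)\cap\{\rho_u<tR\}\big)\leq C_p\,t^pR^n
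\end{equation}
for all $u\in\mC$, $x\in M$ and $t,R\in(0,1]$. For every global or blow-up sequence, the bounded subsets of $\Sigma$ have upper Minkowski dimension at most $q_*$.
\end{proposition}

\begin{proof}
Choose $\delta\leq\frac12$ with $2C_0\delta^{n-q_*}\leq\delta^p$, and take $\eta$ from Lemma~\ref{lem:cover}. It suffices to treat $t=\eta\delta^k$ for integers $k\geq0$. Call $i\in\{0,\dots,k-1\}$ \emph{bad} for a point $y$ if $\delta^iR>\eta$ or $\mathcal D_u(y,\delta^iR)\geq\eta$. By \eqref{sum}, each point has at most $Q$ bad indices, where $Q$ does not depend on $u$, $y$, $R$ or $k$.

Sort the points of $B_R(x)\cap\{\rho_u<\eta\delta^kR\}$ into at most $2^k$ classes according to their sets of bad indices, and fix one class $S$. The part of $S$ in any ball of radius $\delta^iR$ is covered by at most $C_0\delta^{-n}$ balls of radius $\delta^{i+1}R$. If $i$ is not bad for $S$, Lemma~\ref{lem:cover} improves this number to $C_0\delta^{-q_*}$. Starting from $B_R(x)$ and refining $k$ times, we cover $S$ by at most $\delta^{-(n+1)Q}(C_0\delta^{-q_*})^k$ balls of radius $\delta^kR$. Summing over the classes, we bound the volume in \eqref{volume} by
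$$
C\delta^{-(n+1)Q}\big(2C_0\delta^{n-q_*}\big)^kR^n\leq C\delta^{-(n+1)Q}\delta^{pk}R^n,
$$
as required.

Apply \eqref{volume} with $R=1$ to a global sequence, or with $R=r_j$ to a blow-up sequence. By Fatou's lemma, the part of $\{\rho<t\}$ in any bounded set has volume $O(t^p)$. As $\rho$ is $1$-Lipschitz, $\{\rho<t\}$ contains the $t$-neighborhood of $\Sigma$. A bounded part of $\Sigma$ thus contains at most $O(t^{p-n})$ points at mutual distance at least $t$. This proves the dimension bound. If $q_*=-1$ we may take $p>n$, and $\Sigma$ is empty.
\end{proof}

\subsection{Conical sequences and stable harmonic maps}
We use the familiar fact that, in dimension at least two, stability need only be tested on fields vanishing near a given point. Indeed, there are cutoffs $0\leq\psi_i\leq1$ vanishing near the point, with $\psi_i\to1$ almost everywhere and $\|d\psi_i\|_{L^2}\to0$. For these, $E''(u)(\psi_iv,\psi_iv)\to E''(u)(v,v)$, because $v$ is bounded.

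\begin{lemma}\label{lem:stable}
Let $\phi\in W^{1,2}_\loc(\R^a,N)$, $a\geq2$, and let $u(y,z)=\phi(y)$ on $\R^a\times\R^b$, $b\geq0$.
\begin{enumerate}
\item[(i)] $u$ is a stable stationary harmonic map if and only if $\phi$ is one.
\item[(ii)] Suppose that $u$ is a stationary harmonic map of finite index. If $b\geq1$, or if $\phi$ is $0$-homogeneous, then $u$ is stable.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The three properties pass from $\phi$ to $u$ by integration over the slices $z=\mathrm{const}$. Conversely, \eqref{weak} and \eqref{stat} pass from $u$ to $\phi$ on multiplying test fields by a function $\psi\in C_c^\infty(\R^b)$. If $\|\psi\|_{L^2}=1$, then
$$
E''(u)(\psi v,\psi v)=E''(\phi)(v,v)+\|d\psi\|_{L^2}^2\|v\|_{L^2}^2.
$$
Since $\|d\psi\|_{L^2}$ can be made arbitrarily small, stability passes to $\phi$ too.

(ii) The map $u$ is stable outside some compact set $K$, for otherwise there would be infinitely many negative directions with disjoint supports. If $b\geq1$, a translation in $z$ moves the support of any tangent field off $K$. If $u$ is $0$-homogeneous, a dilation does the same for any tangent field vanishing near the origin. These operations preserve $u$ and the sign of $E''(u)$.
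\end{proof}

\begin{proposition}\label{prop:bubble}
If $N$ satisfies \eqref{H}, then $q_*\leq n-3$.
\end{proposition}

\begin{proof}
Suppose not, and write $x=(y,z)\in\R^2\times\R^{n-2}$. After a rotation, we have a blow-up sequence with $0\in\Sigma$ and
\begin{equation}\label{flat}
f_j:=w_j+|\nabla_zu_j|^2\to0\qquad\text{in }L^1_\loc(\R^n).
\end{equation}

\emph{Step 1: invariance.} For any blow-up sequence satisfying \eqref{flat}, the set $\Sigma$ is invariant under translations in $z$. To see this, apply \eqref{stat} to $u_j$ with $Y=\psi\,\partial_{z_i}$, $\psi\in C_c^\infty(\R^n)$. The second term tends to zero by \eqref{flat} and the Cauchy--Schwarz inequality, which leaves $\int\partial_{z_i}\psi\,d\mu=0$. Thus $\mu$ is invariant, and by \eqref{Sigma} so is $\Sigma$.

\emph{Step 2: choice of a slice.} Let $F_j(z)=\int_{|y|<2}f_j(y,z)\,dy$ for $|z|<2$, and $F_j=0$ elsewhere. By the weak $L^1$ bound for the Hardy--Littlewood maximal function, there are points $z_j$ with $|z_j|<1$ at which the maximal function of $F_j$ is at most $C\|F_j\|_{L^1}$. Hence
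\begin{equation}\label{slice}
\sup_{|y|\leq1,\ 0<s\leq1}s^{2-n}\int_{B_s(y,z_j)}f_j\leq C\|F_j\|_{L^1}\to0.
\end{equation}

\emph{Step 3: rescaling.} Let $y_j$ minimize $\rho_j(y,z_j)+|y|^2$ over $|y|\leq1$, and put $s_j=\rho_j(y_j,z_j)>0$. By Step 1, $\rho$ vanishes on $\{0\}\times\R^{n-2}$, so
$$
s_j+|y_j|^2\leq\rho_j(0,z_j)\to0.
$$
The maps $\tilde u_j(x)=u_j((y_j,z_j)+s_jx)$ form a new blow-up sequence, with $\tilde\rho_j(0)=1$. It satisfies \eqref{flat} because of \eqref{slice}. For fixed $y\in\R^2$ and large $j$, the minimality of $y_j$ gives
$$
\tilde\rho_j(y,0)=\frac{\rho_j(y_j+s_jy,z_j)}{s_j}\geq1-2\la y_j,y\ra-s_j|y|^2\to1.
$$
So $\tilde\Sigma$ misses $\R^2\times\{0\}$, and by Step 1 it is empty.

\emph{Step 4: the limit.} By Proposition~\ref{prop:limit}, $\tilde u_j$ converges to a smooth nonconstant harmonic map of finite index. By \eqref{flat} it has the form $\phi(y)$, and $\phi\colon\R^2\to N$ is stable by Lemma~\ref{lem:stable}. It has finite energy, because \eqref{density} gives
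$$
R^{n-2}\int_{|y|<R}|d\phi|^2\leq C\tilde\mu(B_{2R})\leq CR^{n-2}\qquad\text{for all }R>0.
$$
A smooth harmonic map of finite energy from a punctured disk to $N$ extends smoothly over the puncture \cite[Theorem 3.6]{SaU}. So $\phi$ extends to a nonconstant harmonic map on $\mathbb S^2=\R^2\cup\{\infty\}$. By conformal invariance, its second variation is nonnegative on fields vanishing near $\infty$. It is therefore stable, contrary to \eqref{H}.
\end{proof}

\subsection{Proofs of the main theorems}

\begin{proof}[Proof of Theorem~\ref{thm:compact}]
We claim that
\begin{equation}\label{q}
q_*\leq\max\{n-m-1,\,-1\}.
\end{equation}
For $m=2$ this is Proposition~\ref{prop:bubble}. Let $m\geq3$ and $q_*\geq0$, and take a $q_*$-conical sequence. By Propositions~\ref{prop:volume} and~\ref{prop:bubble}, its concentration set has dimension at most $n-3$. By Proposition~\ref{prop:limit}, it converges to a nonconstant stationary harmonic map of finite index, which is $0$-homogeneous and constant in the directions of $Z$. Lemma~\ref{lem:stable} then gives a nonconstant, stable, stationary, $0$-homogeneous harmonic map on $\R^{n-q_*}$, and hence on every Euclidean space of higher dimension. So \eqref{Hm} forces $m<n-q_*$, which proves \eqref{q}.

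The given maps $u_j$ form a global sequence, once finitely many are discarded. Since $e_j^{p/2}\leq\rho_j^{-p}$, the bound \eqref{Lp} follows from \eqref{q} and from \eqref{volume}, applied with $R=1$ and an exponent slightly larger than $p$. By Proposition~\ref{prop:volume} and \eqref{q}, the concentration set has upper Minkowski dimension at most $n-m-1$, and is empty if this number is negative. In particular $\mathcal H^{n-2}(\Sigma)=0$, and Proposition~\ref{prop:limit} gives the remaining assertions.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Theorem~\ref{thm:compact} to the critical points of Proposition~\ref{prop:minmax}, with $I=\ell+1$. The limit has energy at least $c>0$, so it is nonconstant. The bounds on $\dim\Sigma$ hold because Hausdorff dimension does not exceed upper Minkowski dimension.
\end{proof}

\section{Appendix}

\subsection{Monotonicity and small energy regularity}
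We prove Lemma~\ref{lem:basic}. The arguments go back to Schoen \cite{Sch} and Chen--Struwe \cite{CS}; compare the appendix of \cite{KS}.

\begin{proof}[Proof of (i)]
Where $|u|$ is large we have $DW(u)=u$, so that $\frac12\Delta|u|^2=-\eps^{-2}|u|^2-|du|^2<0$. This cannot happen at a maximum of $|u|$. Hence $|u|\leq C$ and $|\Delta u|\leq C\eps^{-2}$. The interior gradient estimate on balls of radius $\eps r_0$ gives $|du|\leq C/\eps$. So $e\leq C\eps^{-2}$, and $\rho_u\geq c\eps$.
\end{proof}

\begin{proof}[Proof of (ii)]
The tensor $T=eg-du^*du$ has divergence $\la\Delta u+\eps^{-2}DW(u),du\ra=0$, which is \eqref{stat}. Its trace is $(n-2)e+2w$. On $B_r=B_r(x)$, the field $Y=d_x\nabla d_x$ satisfies $|DY-g|\leq Cr^2$. The divergence theorem gives
$$
r\int_{\partial B_r}\big(e-|du(\nabla d_x)|^2\big)=\int_{B_r}\la T,DY\ra\geq(n-2-Cr^2)\int_{B_r}e+2\int_{B_r}w,
$$
and therefore
\begin{equation}\label{mono}
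\frac{d}{dr}\Big(\exp(Cr^2)\,r^{2-n}\int_{B_r}e\Big)\geq r^{2-n}\int_{\partial B_r}|du(\nabla d_x)|^2+2r^{1-n}\int_{B_r}w.
\end{equation}
The quantity in parentheses is at most $C$ at $r=r_0$, which gives the first bound. For the second, integrate \eqref{mono} over $(0,r_0)$. The last term contributes $\frac2{n-2}\int_{B_{r_0}}(d_x^{2-n}-r_0^{2-n})w$, and $\int_Mw\leq\Lambda$.
\end{proof}

\begin{proof}[Proof of (iii)]
Bochner's formula and \eqref{GL} give
$$
-\Delta e=|\Hess u|^2+\la\Ric,du^*du\ra+2\eps^{-2}D^2W(du,du)+\eps^{-4}|DW|^2.
$$
Since $D^2W$ is Lipschitz, and nonnegative on $N$, we have $D^2W\geq-Cd_N$. Moreover $d_N=|DW|$ on $U$, and $d_N\leq CW$ outside $U$. Thus
$$
2\eps^{-2}D^2W(du,du)\geq-C\big(\eps^{-2}|DW|+w\big)|du|^2\geq-\eps^{-4}|DW|^2-Ce^2,
$$
and (iii) follows.
\end{proof}

\begin{proof}[Proof of (iv)]
Let $y$ minimize $\frac12d_x+e^{-1/2}$ on $M$, and put $s=e(y)^{-1/2}$. The minimum is less than $r$, so $s<r$ and $y\in B_{2r}(x)$. By minimality, $e^{-1/2}\geq s-\frac12d_y\geq s/2$ on $B_s(y)$. Hence $e\leq4s^{-2}$ on this ball, and $\Delta e\leq Cs^{-2}e$ there by (iii). The mean value inequality for subsolutions \cite[Theorem 9.20]{GT}, followed by \eqref{mono}, gives
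$$
1=s^2e(y)\leq Cs^{2-n}\int_{B_s(y)}e\leq Cr^{2-n}\int_{B_r(y)}e.
$$
Since $B_r(y)\subset B_{3r}(x)$, this proves (iv).
\end{proof}

\end{document}
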